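\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{maincoro}[main]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\setlist[enumerate]{label=\alph*)}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Jc}{J_{\mathrm{can}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Global isosystolic inequalities in $\CP^n$]{Balanced metrics, conformal classes and global isosystolic inequalities in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

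\begin{abstract}
We prove that the K\"ahler metrics are the global minima of the normalized codimension two systole among the balanced metrics of $\CP^n$, with a stability estimate. We then obtain a version with no Hermitian hypothesis: in every conformal class of Riemannian metrics, the supremum of the normalized systole is at least its Fubini-Study value. For $n\geq3$ and near the K\"ahler metrics, equality forces the class to contain a K\"ahler metric. As an application, we disprove a conjecture of L.~L.~Junior on non-balanced perturbations of the Fubini-Study metric. We also prove a second conjecture of the same author, by classifying the almost Hermitian manifolds of dimension at least six with a Zoll family of minimal almost complex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-systole} of a closed Riemannian manifold is the least volume of an integral $k$-cycle that does not bound. An isosystolic inequality compares it with the total volume. The classical examples, due to C.~Loewner, M.~Pu and M.~Gromov, concern $k=1$. For larger $k$ the two quantities are usually independent, and one looks for inequalities within natural classes of metrics (see \cite{Gro96}).

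This paper deals with the codimension two systole of $M=\CP^n$. We write
\[
\mathrm{Sys}^{\mathrm{nor}}_{2n-2}(g)=\frac{\mathrm{Sys}_{2n-2}(M,g)}{\mathrm{vol}(M,g)^{\frac{n-1}{n}}},
\qquad
\Sy(g)=\frac{\mathrm{Sys}^{\mathrm{nor}}_{2n-2}(g)}{\mathrm{Sys}^{\mathrm{nor}}_{2n-2}(g_{FS})},
\]
where $g_{FS}$ is the Fubini-Study metric. M.~Berger showed that $g_{FS}$ maximizes $\Sy$ in its conformal class (\cite{Berger}). For $n=2$ it is also a local maximum among all metrics (\cite{Gro85}), whereas for $n\geq3$ M.~Gromov found nearby almost Hermitian metrics with $\Sy>1$ (\cite{Gro96}).

L.~L.~Junior discovered an inequality in the opposite direction. An almost Hermitian structure $(J,g)$ with fundamental form $\omega=g(J\cdot,\cdot)$ is \emph{balanced} if $d\omega^{n-1}=0$. Let $\mathscr K\subset\mathscr B$ be the sets of K\"ahler and of balanced metrics for the canonical complex structure $\Jc$. The main theorem of \cite{J1} (Theorem J there) states that $\Sy\geq1$ on a $C^2$-neighborhood of $\mathscr K$ in $\mathscr B$, with equality only on $\mathscr K$. The sequel \cite{J2} proves the corresponding local result for the holomorphic systole of \emph{Gauduchon} metrics, those with $dd^c\omega^{n-1}=0$. Both proofs use a second order Taylor expansion.

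We first remove the neighborhood from these two theorems. The proof is short, and its mechanism is borrowed from complex geometry: it combines S.-T.~Yau's theorem with the arithmetic-geometric mean inequality. This device goes back to J.-P.~Demailly (\cite{Dem}). It was applied to balanced and Gauduchon classes in \cite{FWW,FX,Xiao}, where the integral inequality that we need is in essence already present.

It is then natural to ask how much of the statement depends on the complex structure. We show that the inequality fails for balanced structures that are not integrable. Nevertheless, it has a purely Riemannian form:
\[
\min_{[g]}\ \sup_{\bar g\in[g]}\Sy(\bar g)=1,
\]
where the minimum is over \emph{all} conformal classes of $\CP^n$. The closest earlier statement we know is \cite[Theorem E]{J2}, which treats the holomorphic systole of Hermitian classes near $[g_{FS}]$. A lower bound for the holomorphic systole gives no lower bound for the systole.

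Finally, we settle two conjectures of \cite{J1}. The first predicts that every non-balanced perturbation of $g_{FS}$ decreases $\Sy$, and it is false for all $n\geq3$. The second predicts that a Zoll family of minimal complex hypersurfaces forces the complex structure to be the canonical one, and it is true for all $n\geq3$.

Section \ref{s:main} contains the precise statements. Balanced metrics are treated in Section \ref{s:bal}, conformal classes in Section \ref{s:conf}, non-balanced deformations in Section \ref{s:def} and Zoll families in Section \ref{s:zoll}. An appendix states the main classical theorems that we quote.

\section{Main Results}\label{s:main}

All metrics are smooth, and $n\geq2$. We denote by $\Omega$ the Fubini-Study form, with $\int_{\CP^1}\Omega=1$. The hyperplanes of $M$ are $H_\sigma$, where $\sigma$ ranges over the dual projective space $P$.

\subsection{Systole of Balanced Metrics}

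Let $g$ be $\Jc$-Hermitian, scaled so that $\int_M\omega^n=1$. By Yau's theorem there is a unique K\"ahler form $\alpha\in[\Omega]$ with $\alpha^n=\omega^n$. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues with respect to $\omega$. We measure the $L^1$-distance between the two forms by
\[
D(g)=\int_M\frac1n\sum_{i=1}^n|\lambda_i-1|\;\omega^n .
\]

\begin{main}\label{A}
Let $g$ be a $\Jc$-Hermitian metric on $\CP^n$ with $\int_M\omega^n=1$.
\begin{enumerate}
\item If $g$ is balanced, then
\[
\Sy(g)\geq1+D(g)-\log\big(1+D(g)\big).
\]
In particular $\Sy\geq1$ on all of $\mathscr B$, with equality exactly on $\mathscr K$.
\item If $dd^c\omega^k=0$ for some $1\leq k\leq n-1$, then $\int_V\omega^k\geq\deg V$ for every irreducible $k$-dimensional subvariety $V$. Equality holds if and only if $g$ is K\"ahler.
\end{enumerate}
\end{main}

Part a) is the global form of \cite[Theorem J]{J1}, and the case $k=n-1$ of b) is the global form of \cite[Theorem A]{J2}. The next result determines the range of $\Sy$ on $\mathscr B$, and shows that integrability is needed.

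\begin{mainprop}\label{B}
Let $n\geq3$.
\begin{enumerate}
\item $\Sy(\mathscr B)=[1,\infty)$.
\item There are balanced almost Hermitian structures with $\Sy<1$ arbitrarily $C^\infty$-close to $(\Jc,g_{FS})$. The infimum of $\Sy$ over all balanced almost Hermitian structures is zero.
\end{enumerate}
\end{mainprop}

For odd $n$, the unboundedness in a) follows from \cite[Theorem H]{J1}. Part b) is a systolic form of the unboundedness of Hitchin's volume functionals, studied by L.~Mayther (\cite{May1,May2}).

\subsection{Systole of Conformal Classes}

For a Riemannian metric $g$, put $\Sy[g]=\sup_{\bar g\in[g]}\Sy(\bar g)$. We call $g$ \emph{conformally extremal} if $\Sy(g)=\Sy[g]$. The homogeneous metrics are examples, by \cite{Berger} and \cite[Theorem I]{J1}.

\begin{main}\label{C}
Every Riemannian metric $g$ on $\CP^n$ satisfies $\Sy[g]\geq1$. If $g$ is conformally extremal and $\Sy(g)=1$, then $g$ is almost K\"ahler.
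\end{main}

Near $\mathscr K$ we determine the equality case completely. A metric on $M$ that is K\"ahler for some complex structure has a well-defined family of hyperplanes, by Theorem \ref{t:yau} b). Following \cite{J1}, we say that they admit an \emph{integral geometric formula} if the volume measure is the integral of their area measures against a non-negative measure on that family.

\begin{main}\label{D}
Let $n\geq3$. There is a $C^\infty$-neighborhood $\mathcal U$ of $\mathscr K$, in the space of all Riemannian metrics, with the following property. For $g\in\mathcal U$, we have $\Sy[g]=1$ if and only if $[g]$ contains a metric which is K\"ahler, for some complex structure, and whose hyperplanes admit an integral geometric formula.
\end{main}

Thus every such class without a K\"ahler metric contains a metric with $\Sy>1$. We do not know whether Theorem \ref{D} holds with $\mathcal U$ equal to the space of all metrics. Our proof uses the smoothness of the minimizing cycles, which we have only near $\mathscr K$.

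\subsection{Non-Balanced Deformations}

A real $(1,1)$-form $\eta$ is tangent to $\mathscr B$ at $\Omega$ when $\psi=\eta\wedge\Omega^{n-2}$ is closed. Section 2.3 of \cite{J1} asks for the behavior of $\Sy$ in the remaining Hermitian directions, and the introduction of that paper conjectures that it always decreases. By a \emph{path with velocity $\eta$} we mean a smooth path of $\Jc$-Hermitian metrics with fundamental forms $\Omega+t\eta+O(t^2)$.

\begin{main}\label{E}
Let $n\geq3$, let $\eta$ be a real $(1,1)$-form, and let $\psi=\eta\wedge\Omega^{n-2}$.
\begin{enumerate}
\item If $dd^c\psi\neq0$, then every path with velocity $\eta$ has $\Sy<1$ for small $t\neq0$.
\item If $dd^c\psi=0$ and $d\eta\neq0$, then some path with velocity $\eta$ has $\Sy>1$ for all small $t\neq0$.
\end{enumerate}
Case b) includes directions with $d\psi\neq0$, so the conjecture fails.
\end{main}

Part a) is due to Junior (\cite{J2}). The new statement is b).

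\subsection{The Class $\mathcal Z$}

Let $(X^{2n},J)$ be an almost complex manifold, and let $\mathrm{Gr}^J_{n-1}(TX)$ be its bundle of complex tangent hyperplanes. Consider a family $\{\Sigma_\sigma\}_{\sigma\in B}$ of closed connected embedded almost complex submanifolds of real codimension two, indexed by a manifold $B$. We call it \emph{transitive} if each element of $\mathrm{Gr}^J_{n-1}(TX)$ is tangent to $\Sigma_\sigma$ for exactly one $\sigma$, and the resulting map $q:\mathrm{Gr}^J_{n-1}(TX)\to B$ is a submersion.

The class $\mathcal Z$ of \cite[Definition B]{J1} consists of the almost Hermitian structures on $\CP^n$ with a transitive family of minimal submanifolds diffeomorphic to $\CP^{n-1}$, smoothly indexed by $\CP^n$.

\begin{main}\label{F}
Let $(X^{2n},J)$, $n\geq3$, be a closed connected almost complex manifold with a transitive family. Then $J$ is integrable, and there is a biholomorphism $X\to\CP^n$ that takes the family onto the family of hyperplanes.
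\end{main}

\begin{maincoro}\label{G}
For $n\geq3$, the class $\mathcal Z$ consists exactly of the pull-backs by diffeomorphisms of the pairs $(\Jc,g)$ with $g\in\mathscr B$. Hence $\Sy\geq1$ on all of $\mathcal Z$, with equality exactly for the K\"ahler structures.
\end{maincoro}

This proves the conjecture of \cite[Section 2.1]{J1}, with no assumption on the homology class of the $\Sigma_\sigma$. Theorem K and Corollary L of \cite{J1} cover short deformations of $g_{FS}$. One step of our proof, that each $\Sigma_\sigma$ is a projective space, also follows from B.~McKay's theorem on Legendre fibrations (\cite{McKay}). Transitive families of real hypersurfaces were classified topologically by G.~Martins (\cite{Martins}), who also starts from the $1$-jets of the normal variations.

\section{Systole of Balanced Metrics}\label{s:bal}

\subsection{Preliminaries}

A \emph{cycle} is a closed integral $(2n-2)$-current $T$, and its \emph{degree} is the integer $T(\Omega^{n-1})$. To avoid factorials, we let $|T|=|T|_g$ be $(n-1)!$ times the mass measure of $T$, and we put
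\[
dv_g=n!\,dV_g,\qquad v(g)=\int_Mdv_g,\qquad \sys(g)=\min_{\deg T\neq0}|T|_g(M).
\]
Then $\Sy(g)=\sys(g)/v(g)^{(n-1)/n}$. We begin with the usual calibration argument.

\begin{lema}\label{l:cal}
Let $(J,g)$ be a balanced almost Hermitian structure on $M$, and suppose that $a=\int_M\omega^{n-1}\wedge\Omega$ is positive. Then $\sys(g)\geq a$. Equality holds if some $H_\sigma$ is $J$-almost complex. When equality holds, every cycle realizing the systole has, up to sign, degree one and positively oriented $J$-complex tangent planes.
\end{lema}

\begin{proof}
The class of $\omega^{n-1}$ is $a[\Omega^{n-1}]$. So Wirtinger's inequality gives $|T|(M)\geq|T(\omega^{n-1})|=a|\deg T|$. The other assertions follow from its equality case.
\end{proof}

We also need a pointwise form of a known integrability criterion (cf.~\cite{Kru}).

\begin{lema}\label{l:int}
Let $(X^{2n},J)$ be almost complex, with $n\geq3$, and let $x\in X$. Suppose that each element of a non-empty open set of complex hyperplanes of $T_xX$ is the tangent space of an almost complex submanifold. Then the Nijenhuis tensor vanishes at $x$.
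\end{lema}

\begin{proof}
Up to a constant, the Nijenhuis tensor is the complex linear bundle map $\tau(\theta)=(d\theta)^{0,2}$ on $(1,0)$-forms. Suppose that $\ker\theta=T_x\Sigma$, with $\Sigma$ almost complex. Extend $\theta$ to a $(1,0)$-form whose pull-back to $\Sigma$ vanishes. The pull-back preserves types, so it kills $\tau(\theta)$. This means that $\tau(\theta)\wedge\bar\theta=0$ at $x$.

This polynomial identity holds for an open set of $\theta$, hence for all $\theta$. By polarization, $\tau(\theta)\wedge\bar\theta'=0$ for all $\theta,\theta'$. Since $n\geq3$, we get $\tau=0$.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{A}]
a) By Lemma \ref{l:cal} and Stokes' theorem,
\[
\Sy(g)=\int_M\omega^{n-1}\wedge\Omega=\int_M\omega^{n-1}\wedge\alpha=\int_M\frac1n\sum_i\lambda_i\;\omega^n.
\]
The equation $\alpha^n=\omega^n$ says that $\sum_i\log\lambda_i=0$. With $h(x)=x-\log(1+x)$, we obtain
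\[
\Sy(g)-1=\int_M\frac1n\sum_ih(\lambda_i-1)\;\omega^n.
\]
The function $h$ is convex, and $h(x)\geq h(|x|)$ for $x>-1$. Jensen's inequality therefore gives $\Sy(g)-1\geq h(D(g))$. The right side is positive unless $\omega=\alpha$. Conversely, if $g$ is K\"ahler, then $\omega=\alpha$ by uniqueness, and $\Sy(g)=1$.

b) By the $dd^c$-lemma for currents, $[V]-(\deg V)\alpha^{n-k}$ is $dd^c$-exact. Hence
\[
\frac1{\deg V}\int_V\omega^k=\int_M\omega^k\wedge\alpha^{n-k}
=\int_M\binom nk^{-1}\sum_{|I|=n-k}\ \prod_{i\in I}\lambda_i\;\omega^n\geq1,
\]
because the products have geometric mean one. Equality holds exactly when they are all equal. As $0<n-k<n$, this means that all $\lambda_i=1$.
\end{proof}

\begin{obs}
For odd $n$, the homogeneous metrics $g_t$ of \cite[Section 4]{J1} have, after scaling, $\alpha=\Omega$ and $(\lambda_i)=(t^{\frac1n-1},t^{\frac1n},\dots,t^{\frac1n})$. Thus $\Sy-1$ is comparable to $D^2$ as $t\to1$, and asymptotic to $D$ as $t\to\infty$. In these dimensions the estimate has the right order in both regimes.
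\end{obs}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{B} a)]
We first construct a closed semipositive $(n-1,n-1)$-form $\varphi\not\equiv0$ which is degenerate at every point.

For odd $N\geq3$, consider the Penrose fibration $\CP^N\to\mathbb HP^{(N-1)/2}$. Let $\Omega_1$ be the part of the Fubini-Study form orthogonal to the fibers, a semipositive $(1,1)$-form of rank $N-1$. The form $\Theta_N=\Omega_1^{N-1}$ is a constant multiple of the pull-back of the volume form of the base (\cite[Section 4.1]{J1}), so it is closed. Moreover $\theta\wedge\Theta_N=0$ for each $(1,0)$-covector $\theta$ vanishing on the fiber. For odd $n$, take $\varphi=\Theta_n$.

For even $n$, let $\pi:\CP^n\setminus\{o\}\to\CP^{n-1}$ be the projection from a point. Let $\chi$ be a smooth convex non-decreasing function, constant near $0$, with $\chi(s)=s$ for $s\geq1$. In an affine chart centered at $o$, put $\beta=\frac i{2\pi}\partial\bar\partial\,\chi(\log(1+|z|^2))$. This form extends by $\Omega$ to a closed semipositive form on $M$ that vanishes near $o$. Take $\varphi=\beta\wedge\pi^*\Theta_{n-1}$. It is non-zero where $\beta=\Omega$, and it is degenerate because $\pi^*\theta\wedge\varphi=0$.

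Normalize $\int_M\varphi\wedge\Omega=1$. For $0<\varepsilon\leq1$, Theorem \ref{t:lin} a) gives $g_\varepsilon\in\mathscr B$ with
\[
\omega_\varepsilon^{n-1}=(1-\varepsilon)\varphi+\varepsilon\Omega^{n-1},
\]
and $\sys(g_\varepsilon)=1$ by Lemma \ref{l:cal}. If $a_i\geq0$ are the eigenvalues of $\varphi$ relative to $\Omega^{n-1}$, then
\[
\omega_\varepsilon^n=\prod_i\big((1-\varepsilon)a_i+\varepsilon\big)^{\frac1{n-1}}\,\Omega^n.
\]
One $a_i$ vanishes at each point, so $v(g_\varepsilon)\to0$ as $\varepsilon\to0$. By continuity, $\Sy(g_\varepsilon)$ takes every value in $[1,\infty)$. Theorem \ref{A} excludes the other values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B} b)]
Fix a hyperplane $H$. Call a non-degenerate $2$-form $\omega$ \emph{admissible} if $d\omega^{n-1}=0$ and $\omega=\Omega$ near $H$. Polar decomposition with respect to $g_{FS}$ gives a compatible $J$ that depends smoothly on $\omega$ and equals $\Jc$ near $H$. The resulting metric has $\sys=1$, by Lemma \ref{l:cal}. So it suffices to increase $\int_M\omega^n$ among admissible forms.

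We start with the standard form $\omega_0=\sum dx_{2i-1}\wedge dx_{2i}$ on the unit ball $\mathbb B\subset\R^{2n}$. By Theorem \ref{t:lin} b), each $(2n-2)$-form close to $\omega_0^{n-1}$ equals $\omega^{n-1}$ for a unique $\omega$ close to $\omega_0$. If $\omega^{n-1}=(n-1)!*(\omega_0+\zeta)$, the normal form of $\omega$ shows that
\[
\omega^n/\omega_0^n=\Pf(\omega_0+\zeta)^{\frac1{n-1}}=1+\ell(\zeta)+Q(\zeta)+O(|\zeta|^3),
\]
with $\ell$ linear and $Q$ quadratic. For $\zeta_0=dx_1\wedge dx_3-dx_2\wedge dx_4$ we have $\Pf(\omega_0+t\zeta_0)=1+t^2$, so $Q(\zeta_0)>0$. Take $0\neq\chi\in C_c^\infty(\mathbb B)$ and, with $\delta$ the codifferential, put
\[
\zeta=\delta\big(k^{-1}\chi\sin(kx_5)\,dx_5\wedge\zeta_0\big)=-\chi\cos(kx_5)\,\zeta_0+O(k^{-1}).
\]
Then $\int\ell(\zeta)=0$, and $\int Q(\zeta)>0$ for a fixed large $k$. The form $(n-1)!*\zeta$ equals $d\xi$ for some $\xi$ of compact support in $\mathbb B$. Thus adding $t\,d\xi$ to $\omega_0^{n-1}$ increases the volume of $\mathbb B$ for all small $t\neq0$. Doing this in a rescaled Darboux ball disjoint from $H$ proves the first assertion.

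For the second we iterate, using a covering argument as in \cite{May2}. Fix a small $t$ and $c>0$ such that the volume of $\mathbb B$ is multiplied by $1+2c$. Let $\omega$ be admissible and let $x\notin H$. In unitary normal coordinates at $x$, the rescaling of $\omega$ from the ball of radius $r$ to $\mathbb B$ tends to $\omega_0$ as $r\to0$. So, for small $r$, the same modification multiplies the volume of that ball by at least $1+c$.

By Vitali's theorem, finitely many disjoint such balls in $M\setminus H$ carry half of the total volume. We obtain an admissible form with at least $1+c/2$ times the volume of $\omega$. Since $c$ is independent of $\omega$, the volume is unbounded.
\end{proof}

\section{Systole of Conformal Classes}\label{s:conf}

Put $p=n/(n-1)$. For a smooth function $f>0$, let $g_f=f^{1/(n-1)}g$. Then
\begin{equation}\label{e:conf}
\sys(g_f)=\min_{\deg T\neq0}\int f\,d|T|_g,\qquad \Sy(g_f)=\frac{\sys(g_f)}{\|f\|_p},
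\end{equation}
where the norm is taken with respect to $dv_g$.

\subsection{The Inequality}

The idea is that a bound on $\Sy[g]$ produces, by duality, a closed $2$-form with small $L^n$-norm. Dualities of this type appear in \cite{FH,BK,KP}. The last step uses the top power of that form, as does Gromov's inequality for the stable $2$-systole (see \cite{Gro96}).

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $v(g)=1$ and that $s=\Sy[g]$ is finite.

\emph{Step 1: averaging cycles.} Consider the pairs $(|T|,T/\deg T)$, where $T$ is a cycle of non-zero degree. Let $\mathcal C$ be their weak$^*$ closed convex hull among pairs formed by a Radon measure and a real current of finite mass. Each $(\nu,Z)\in\mathcal C$ satisfies
\begin{equation}\label{e:hull}
\partial Z=0,\qquad Z(\Omega^{n-1})=1,\qquad |Z|\leq\nu,\qquad\nu(M)\geq\sys(g),
\end{equation}
since these conditions are closed and convex. For smooth $f>0$ with $\|f\|_p=1$ and for $\varepsilon>0$, the set
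\[
\mathcal C(f,\varepsilon)=\Big\{(\nu,Z)\in\mathcal C:\int f\,d\nu\leq s+\varepsilon\Big\}
\]
is closed and bounded in mass, hence compact.

These sets have the finite intersection property. Otherwise, for some $f_1,\dots,f_N$ and $\varepsilon$, the convex set of vectors $(\int f_i\,d\nu)_i\in\R^N$ would miss the orthant $\{y_i\leq s+\varepsilon\text{ for all }i\}$. A separating hyperplane would give a convex combination $f$ of the $f_i$ with $\int f\,d\nu\geq s+\varepsilon$ on $\mathcal C$. As $\|f\|_p\leq1$, formula \eqref{e:conf} would give $\Sy(g_f)>s$, which is absurd.

So some $(\nu,Z)\in\mathcal C$ satisfies $\int f\,d\nu\leq s\|f\|_p$ for all smooth $f>0$. The exponent conjugate to $p$ is $n$. Therefore $\nu=u\,dv_g$, with $\|u\|_n\leq s$.

\emph{Step 2: the top power.} By \eqref{e:hull}, we have $Z(\varphi)=\int_M\alpha\wedge\varphi$ for a weakly closed $2$-form $\alpha\in L^n$ in the class $[\Omega]$. At almost every point, write $\alpha=\sum_i\lambda_i\,e^{2i-1}\wedge e^{2i}$ in an orthonormal coframe, with $\lambda_i\geq0$. By Wirtinger's inequality, the mass density of $Z$ with respect to $dV_g$ is $\sum\lambda_i$. Hence
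\[
\frac1n\sum_i\lambda_i\leq u,\qquad\alpha^n=\pm\prod_i\lambda_i\;dv_g .
\]
Average $\alpha$ against an approximate identity on $U(n+1)$. This gives smooth closed forms in $[\Omega]$ that converge to $\alpha$ in $L^n$. It follows that $\alpha^{n-1}$ is weakly closed and that $\int_M\alpha^n=1$. Consequently,
\begin{equation}\label{e:chain}
1=\int_M\alpha^n\leq\int_M\prod_i\lambda_i\,dv_g\leq\int_M\Big(\frac1n\sum_i\lambda_i\Big)^ndv_g\leq\int_Mu^n\,dv_g\leq s^n .
\end{equation}

\emph{Step 3: equality.} Suppose that $\Sy(g)=s=1$. By \eqref{e:hull}, $1\leq\int u\,dv_g\leq\|u\|_n\leq1$, so $u=1$. Equality in \eqref{e:chain} gives $\lambda_i=1$ for all $i$, and $\alpha^n=dv_g$. Thus $*\alpha=\alpha^{n-1}/(n-1)!$ is weakly closed. So $\alpha$ is harmonic, hence smooth, and it is the fundamental form of a $g$-orthogonal almost complex structure.
\end{proof}

\subsection{Balanced Representatives}

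Near a K\"ahler metric, the inequality of Theorem \ref{C} is realized by a smooth metric that depends smoothly on the conformal class.

\begin{prop}\label{p:rep}
Let $g_0\in\mathscr K$ have K\"ahler form $\omega_0\in[\Omega]$. For each Riemannian metric $g$ close to $g_0$ there are a metric $\hat g\in[g]$ and an almost complex structure $J$ such that:
\begin{enumerate}
\item $(J,\hat g)$ is a balanced almost Hermitian structure, equal to $(\Jc,g_0)$ for $g=g_0$;
\item the map $g\mapsto(J,\hat g)$ is $C^\infty$-continuous and takes smooth paths to smooth paths;
\item $\Sy(\hat g)\geq1$, and in case of equality the fundamental form $\hat\omega$ is closed and lies in $[\Omega]$.
\end{enumerate}
\end{prop}

\begin{proof}
For a small $1$-form $\beta$, let $\alpha=\omega_0+d\beta$ and write $\alpha=g(A\cdot,\cdot)$. Define
\[
J=A(-A^2)^{-1/2},\qquad m=\frac1{2n}\operatorname{tr}(-A^2)^{1/2},\qquad\hat g=mg,\qquad\hat\omega=\hat g(J\cdot,\cdot).
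\]
Then $\alpha$ is a positive $(1,1)$-form for $J$, and its eigenvalues relative to $\hat\omega$ have mean one. Hence
\begin{equation}\label{e:trace}
\hat\omega^{n-1}\wedge\alpha=\hat\omega^n\geq\alpha^n,
\end{equation}
with equality only where $\hat\omega=\alpha$. Let $*$ and $\delta$ be the operators of $g_0$. We solve for $\beta$ the equation
\begin{equation}\label{e:pde}
\delta(*\hat\omega^{n-1})+d\delta\beta=0 .
\end{equation}
Its two terms are $L^2$-orthogonal, so it implies $d\hat\omega^{n-1}=0$.

The pair $(g,\beta)=(g_0,0)$ is a solution. To linearize in $\beta$ there, write $d\dot\beta=a\omega_0+b+c$, where $a$ is a function, $b$ is primitive of type $(1,1)$ and $c$ has type $(2,0)+(0,2)$. Differentiating the polar decomposition shows that $\dot m=a$, and that $\dot J$ is the part of $\dot A$ anticommuting with $\Jc$. So the variation of $\hat\omega^{n-1}$ is $(n-1)(a\omega_0+c)\wedge\omega_0^{n-2}$.

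Subtract from this the closed form $\frac{n-1}2\,d\dot\beta\wedge\omega_0^{n-2}$, which does not contribute to \eqref{e:pde}. By Theorem \ref{t:lin} c), what remains is
\[
\frac{n-1}2(a\omega_0-b+c)\wedge\omega_0^{n-2}=*E(d\dot\beta),
\]
where
\[
E(a\omega_0+b+c)=\frac{(n-1)!}2\big((n-1)a\omega_0+b+c\big).
\]
The endomorphism $E$ is symmetric and positive definite. Therefore the linearization $\delta Ed+d\delta$ is elliptic and self-adjoint, and its kernel consists of harmonic $1$-forms. As $b_1(M)=0$, it is an isomorphism $C^{2,\gamma}\to C^{0,\gamma}$ for $0<\gamma<1$.

The implicit function theorem gives a solution $\beta(g)$, which is smooth by elliptic regularity. The linearization stays elliptic and invertible at nearby solutions. Hence the implicit function theorem applies at each of them in every $C^{k,\gamma}$. This proves a) and b).

Finally, Lemma \ref{l:cal} and \eqref{e:trace} give $\sys(\hat g)\geq v(\hat g)\geq\int_M\alpha^n=1$. So $\Sy(\hat g)\geq v(\hat g)^{1/n}\geq1$, and equality forces $\hat\omega=\alpha$.
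\end{proof}

\subsection{The Equality Case}

We show that an extremal metric has so many minimizing cycles that Lemma \ref{l:int} applies. First we place these cycles in a smooth family, using the finite-dimensional reduction of B.~White (\cite{White}). Then we use the ellipticity of the Radon transform of that family. The same tool is used for spheres by Ambrozio, Marques and Neves (\cite{AMN}).

\begin{lema}\label{l:fam}
Let $g_0\in\mathscr K$. For each metric $g$ close to $g_0$ there is a smooth family $\{\Sigma_\sigma\}_{\sigma\in P}$ of closed embedded submanifolds such that:
\begin{enumerate}
\item every cycle realizing $\sys(g)$ is $\pm\Sigma_\sigma$ for some $\sigma$;
\item for $I=\{(x,\sigma):x\in\Sigma_\sigma\}\subset M\times P$, the projections of $N^*I\setminus0$ are diffeomorphisms onto $T^*M\setminus0$ and $T^*P\setminus0$.
\end{enumerate}
\end{lema}

\begin{proof}
Normal graphs and $L^2$-products are taken with respect to $g_{FS}$. Let $E_\sigma\cong T_\sigma P$ be the space of holomorphic sections of the normal bundle of $H_\sigma$. By Theorem \ref{t:gmt} c), the Hessian of the $g_0$-area at $H_\sigma$ is positive definite on $E_\sigma^\perp$. By the implicit function theorem, there is a unique $C^{2,\gamma}$-small section in $E_\sigma^\perp$ that is critical for the restriction of the $g$-area to $E_\sigma^\perp$. Let $\Sigma_\sigma$ be its graph.

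Local sections of $U(n+1)\to P$ transport this problem to a fixed hyperplane, with $\sigma$ entering only through the pulled-back metric. Elliptic regularity then shows that the family is smooth, and that it converges smoothly to $\{H_\sigma\}$ as $g\to g_0$.

a) Let $g_j\to g_0$, and let $T_j$ realize $\sys(g_j)$. A subsequence converges, together with its mass measures, to a cycle realizing $\sys(g_0)$. By Lemma \ref{l:cal} and Theorem \ref{t:gmt} b), the limit is a hyperplane with multiplicity $\pm1$. By Theorem \ref{t:gmt} a), the convergence is smooth and graphical. So, for $g$ close to $g_0$, every minimizer is a small graph over a hyperplane.

Moving the base hyperplane changes the $E_\sigma$-component of the graphing section with derivative close to $-\mathrm{Id}$. By the inverse function theorem, we can choose $\sigma$ so that this component vanishes. The minimizer is then $\pm\Sigma_\sigma$, by uniqueness.

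b) For the hyperplanes, $I$ is the complex hypersurface $\sum x_i\sigma_i=0$. A non-zero real covector $\xi$ at $x$ is conormal to exactly one hyperplane, the one tangent to $\ker\xi\cap\ker(\xi\circ\Jc)$. This gives a smooth inverse of the first projection, and the second is symmetric. The condition concerns homogeneous maps, hence maps between compact sphere bundles. So it is stable under $C^2$-small perturbations of $I$.
\end{proof}

\begin{prop}\label{p:rigid}
In Proposition \ref{p:rep}, suppose that $n\geq3$, that $g$ is sufficiently close to $g_0$, and that $\Sy[g]=1$. Then $(J,\hat g)$ is K\"ahler, and its hyperplanes admit an integral geometric formula.
\end{prop}

\begin{proof}
We have $1\leq\Sy(\hat g)\leq\Sy[g]=1$. So $\hat g$ is conformally extremal, $\hat\omega\in[\Omega]$ is closed, and $\sys(\hat g)=v(\hat g)=1$. Apply Lemma \ref{l:fam} to $\hat g$. Let $K\subset P$ be the compact set of those $\sigma$ for which $\Sigma_\sigma$ realizes the systole. By Lemma \ref{l:cal}, $\Sigma_\sigma$ is $J$-almost complex for $\sigma\in K$.

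We claim that there is a probability measure $\mu$ supported in $K$ with
\begin{equation}\label{e:igf}
\int_P|\Sigma_\sigma|_{\hat g}\,d\mu(\sigma)=dv_{\hat g}.
\end{equation}
As $\mu$ varies, the left side describes a compact convex set of probability measures. If it misses $dv_{\hat g}$, the Hahn-Banach theorem gives a smooth function $f$ and $\kappa>0$ with
\[
\int f\,dv_{\hat g}=0,\qquad\int f\,d|\Sigma_\sigma|_{\hat g}\geq2\kappa\quad\text{for }\sigma\in K.
\]
Let $T_t$ realize $\sys(\hat g_{1+tf})$. Along a sequence $t\downarrow0$, the measures $|T_t|_{\hat g}$ converge to $|\Sigma_\sigma|_{\hat g}$ for some $\sigma\in K$, by Theorem \ref{t:gmt} a). For small $t$ in this sequence,
\[
\sys(\hat g_{1+tf})=|T_t|_{\hat g}(M)+t\int f\,d|T_t|_{\hat g}\geq1+\kappa t .
\]
Since $\|1+tf\|_p=1+O(t^2)$, this contradicts extremality. The claim follows.

The operator applied to $\mu$ in \eqref{e:igf} has as its kernel a smooth positive density on $I$. By Lemma \ref{l:fam} b) and Theorem \ref{t:fio}, the measure $\mu$ has a smooth density $w\geq0$.

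Fix $x\in M$. By Lemma \ref{l:fam} b), the projection $I\to M$ is a submersion, so $I_x=\{\sigma:x\in\Sigma_\sigma\}$ is a manifold of dimension $2n-2$. Evaluated at $x$, formula \eqref{e:igf} says that the integral of $w$ against a positive density on $I_x$ is positive. Hence $O=I_x\cap\{w>0\}$ is a non-empty open subset of $I_x$, and $O\subset K$.

The map $\sigma\mapsto T_x\Sigma_\sigma$ sends $O$ continuously into the $(2n-2)$-manifold of $J$-complex hyperplanes of $T_xM$. It is injective, because a non-zero conormal at $x$ determines $\sigma$. By invariance of domain, its image is open. Lemma \ref{l:int} now shows that the Nijenhuis tensor vanishes at $x$.

As $x$ is arbitrary, $(J,\hat g)$ is K\"ahler. For $\sigma\in K$, the complex hypersurface $\Sigma_\sigma$ generates $H_{2n-2}(M,\Z)$, so it is a hyperplane of $(M,J)$. Thus \eqref{e:igf} is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
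Let $\mathcal U$ be the union of the neighborhoods given by Proposition \ref{p:rigid} and of their rescalings. That proposition proves one implication.

The converse is the argument of Pu and Berger. Let $g$ be a K\"ahler metric with an integral geometric formula, scaled so that $\sys(g)=v(g)=1$. Write $dv_g=\int|H|\,d\mu(H)$, where $H$ ranges over its hyperplanes. Then $\mu$ is a probability measure, and \eqref{e:conf} gives $\sys(g_f)\leq\int f\,dv_g\leq\|f\|_p$. So $\Sy[g]=1$.
\end{proof}

\section{Non-Balanced Deformations}\label{s:def}

The complex structure given by Proposition \ref{p:rigid} need not be $\Jc$. For Hermitian metrics near $g_{FS}$, the next lemma shows that it is.

\begin{lema}\label{l:J}
Let $(J,g)$ be a K\"ahler structure sufficiently $C^2$-close to $(\Jc,g_{FS})$. If $g$ is also $\Jc$-Hermitian, then $J=\Jc$.
\end{lema}

\begin{proof}
Extend $g$, its Levi-Civita connection and its curvature $R$ complex linearly. Let $W$ be the $(1,0)$-bundle of $\Jc$. Since $(\Jc,g)$ is Hermitian, $W$ is isotropic and $\nabla_XY\in W$ for sections $X,Y$ of $W$. Hence $R$ vanishes when its four arguments lie in $W$ (cf.~\cite{Gray}).

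At a point, $W$ is the graph of a linear map $B:T^{1,0}_J\to T^{0,1}_J$. Isotropy means that $b(X,Y)=g(BX,Y)$ is skew. By the K\"ahler symmetries, the identity $R(X+BX,Y+BY,X+BX,Y+BY)=0$ reads
\begin{equation}\label{e:curv}
R(X,BY,X,BY)-2R(X,BY,Y,BX)+R(Y,BX,Y,BX)=0
\end{equation}
for all $X,Y\in T^{1,0}_J$. The Fubini-Study curvature tensor is
\[
R(X,\bar U,Y,\bar V)=\kappa\big(g(X,\bar U)g(Y,\bar V)+g(X,\bar V)g(Y,\bar U)\big),\qquad\kappa\neq0.
\]
For this tensor the left side of \eqref{e:curv} equals $6\kappa\,b(X,Y)^2$, so no skew $B$ of norm one solves \eqref{e:curv}. By compactness, the same holds for nearby K\"ahler curvature tensors. The equation is homogeneous in $B$, so $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
a) Let $r(\sigma)=\int_{H_\sigma}\psi-\int_M\psi\wedge\Omega$. By \cite[Section 2]{J2}, the function $r$ has mean zero on $P$, and it vanishes identically if and only if $dd^c\psi=0$. So here it takes both signs. Testing the systole on $H_\sigma$ gives $\Sy\leq1+(n-1)\,t\,r(\sigma)+O(t^2)$ along the path. It remains to choose $\sigma$ according to the sign of $t$.

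b) Let $g_t$ be the Hermitian metric of $\Omega+t\eta$. Let $J_t$ and $\hat g_t=m_tg_t$ be given by Proposition \ref{p:rep}, with $g_0=g_{FS}$. The metrics $\hat g_t$ are $\Jc$-Hermitian, and they form a path with velocity $\eta+\dot m_0\Omega$ along which $\Sy\geq1$. By a) and the hypothesis on $\psi$, we get $dd^c(\dot m_0\Omega^{n-1})=0$. So $\dot m_0$ is harmonic, hence constant.

Suppose that $\Sy[g_t]=1$ along a sequence of non-zero $t\to0$. By Proposition \ref{p:rigid} and Lemma \ref{l:J}, the form $m_t(\Omega+t\eta)$ is closed for all small $t$ in this sequence. Dividing its exterior derivative by $t$ and passing to the limit gives $d\eta=0$, a contradiction. Hence $\Sy[g_t]>1$ on a punctured interval $0<|t|<\varepsilon$.

It remains to choose the conformal factors smoothly in $t$. For smooth $f>0$, put
\[
G_t(f)=\sys\big((\hat g_t)_f\big)-\|f\|_{L^p(dv_{\hat g_t})}.
\]
By \eqref{e:conf}, $G_t$ is positively homogeneous and superadditive. It is continuous in $t$, and $G_t(1)\geq0$. For each $t$ in the punctured interval, $G_t$ is positive at some function. So there are a locally finite partition of unity $\{\chi_j\}$ of that interval, with compact supports, and functions $f_j>0$ such that $G_t(f_j)>0$ on the support of $\chi_j$. Choose $\varepsilon_j>0$ so small that
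\[
F_t=1+\sum_j\varepsilon_j\chi_j(t)f_j
\]
converges uniformly with all derivatives on $(-\varepsilon,\varepsilon)\times M$. Then $F_t-1$ vanishes to infinite order at $t=0$, and $G_t(F_t)>0$ for $t\neq0$. The path $e^{-t\dot m_0}(\hat g_t)_{F_t}$ has velocity $\eta$, and it has $\Sy>1$ for $t\neq0$.

For the last assertion, take an $(n-2,n-1)$-form $\gamma$ with $\partial\bar\partial\gamma\neq0$, and put $\psi=\partial\gamma+\overline{\partial\gamma}$. Then $dd^c\psi=0$, while the $(n-1,n)$-part of $d\psi$ is $\bar\partial\partial\gamma\neq0$. By Theorem \ref{t:lin} b), $\psi=\eta\wedge\Omega^{n-2}$ for a real $(1,1)$-form $\eta$, and $d\eta\neq0$. Any path with this velocity has $d\omega_t^{n-1}=(n-1)\,t\,d\psi+O(t^2)$, so it is not balanced for small $t\neq0$.
\end{proof}

\section{The Class $\mathcal Z$}\label{s:zoll}

Let $X$ and $\{\Sigma_\sigma\}_{\sigma\in B}$ be as in Theorem \ref{F}. By Lemma \ref{l:int} and the Newlander-Nirenberg theorem, $X$ is a complex manifold. The map $q$ is a proper surjective submersion whose fibers are the tangent lifts of the $\Sigma_\sigma$. Hence $B$ is connected of real dimension $2n$, and the $\Sigma_\sigma$ are all homologous. We first identify a single member of the family.

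\begin{prop}\label{p:leaf}
Each $\Sigma=\Sigma_\sigma$ is biholomorphic to $\CP^{n-1}$, with normal bundle $L\cong\cO(1)$.
\end{prop}

\begin{proof}
A vector $v\in T_\sigma B$ determines a normal variation $s_v$ of $\Sigma$, which is a section of $L$. Take holomorphic coordinates $(z,w)$ with $\Sigma=\{w=0\}$. The nearby members of the family are graphs $w=F(z,\tau)$, $\tau\in B$, with $F$ smooth and holomorphic in $z$. So $s_v=\partial_vF$ is holomorphic. Since $(z,q)$ is a coordinate system on $\mathrm{Gr}^J_{n-1}(TX)$, the map $(z,\tau)\mapsto(z,F,\partial_zF)$ is a local diffeomorphism. Thus, for every $x\in\Sigma$,
\begin{equation}\label{e:jet}
v\mapsto j^1_xs_v\ \text{ is a real isomorphism from $T_\sigma B$ onto the holomorphic $1$-jets of $L$ at $x$.}
\end{equation}

Let $S^{2n-1}$ be a unit sphere in $T_\sigma B$, and put
\[
Y=\{(v,x)\in S^{2n-1}\times\Sigma:s_v(x)=0\}.
\]
By \eqref{e:jet}, $Y\to\Sigma$ is a bundle with fiber $S^{2n-3}$. Also by \eqref{e:jet}, the differential of $s_v$ at a zero is non-zero. It is complex linear, hence surjective. So $Y\to S^{2n-1}$ is a proper submersion, and therefore a bundle. Its fiber is a smooth divisor $\Delta\subset\Sigma$ dual to $c=c_1(L)$.

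The homotopy sequences of the two bundles show that $\pi_i(\Delta)\to\pi_i(\Sigma)$ is bijective for $i\leq2n-4$ and surjective for $i=2n-3$. Hence the inclusion induces isomorphisms in integral homology and cohomology in degrees at most $2n-4=\dim_\R\Delta$. The cup product with $c$ is the composition
\[
H^i(\Sigma)\to H^i(\Delta)\cong H_{2n-4-i}(\Delta)\to H_{2n-4-i}(\Sigma)\cong H^{i+2}(\Sigma).
\]
So it is bijective for $0\leq i\leq2n-4$. It follows that $\int_\Sigma c^{n-1}=\pm1$.

By \eqref{e:jet}, the holomorphic sections of $L$ define an immersion of $\Sigma$ into a projective space. The number $\int_\Sigma c^{n-1}$ is the product of the degree of this map and the degree of its image. So the image is a linear $\CP^{n-1}$. The immersion is then a covering of $\CP^{n-1}$, hence a biholomorphism, and it pulls $\cO(1)$ back to $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
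Let $\cL=\cO_X(\Sigma)$. By Proposition \ref{p:leaf}, we have $\int_Xc_1(\cL)^n=1$ and exact sequences
\[
0\to\cL^{k-1}\to\cL^k\to\cO_{\CP^{n-1}}(k)\to0,\qquad k\in\Z.
\]
As $n-1\geq2$, the group $H^1(\CP^{n-1},\cO(k))$ vanishes for all $k$. Therefore
\begin{equation}\label{e:surj}
H^1(X,\cL^{k-1})\to H^1(X,\cL^k)\quad\text{is surjective for all }k.
\end{equation}
These spaces are finite-dimensional, so the maps are bijective for large $k$. For such $k$, every section of $\cO(k)$ extends to $X$. Hence $\cL^k$ has no base point on $\Sigma$, and the canonical section shows that it has none elsewhere. The associated map $\Phi:X\to\CP^N$ has $n$-dimensional image, so $X$ is Moishezon.

Suppose that $\Phi$ has a fiber of positive dimension. Subvarieties of Moishezon manifolds are Moishezon (\cite{Ueno}), so this fiber contains an irreducible curve $C$. Then $\Sigma\cdot C=0$. By transitivity, some $\Sigma_\tau$ meets $C$ transversally at a smooth point of $C$. So $C\not\subset\Sigma_\tau$, and $\Sigma\cdot C=\Sigma_\tau\cdot C>0$, a contradiction. Thus $\Phi$ is finite and $\cL$ is ample.

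Kodaira's vanishing theorem gives $H^1(X,\cL^{-1})=0$, and then \eqref{e:surj} gives $H^1(X,\cO_X)=0$. The sequence with $k=1$ now shows that $h^0(\cL)=n+1$ and that $\cL$ has no base point. The resulting map $X\to\CP^n$ is finite of degree one, hence biholomorphic. Each $\Sigma_\tau$ has degree one, so it is a hyperplane. By transitivity, every hyperplane occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{G}]
Let $(J,g)\in\mathcal Z$. By Theorem \ref{F}, we may assume that $J=\Jc$. For $n\geq3$, a structure in which each complex tangent hyperplane is the tangent space of a minimal complex hypersurface is balanced (\cite[Theorem D]{J1}). So $g\in\mathscr B$. Conversely, for $g\in\mathscr B$ the hyperplanes are minimal by Lemma \ref{l:cal}, so $(\Jc,g)\in\mathcal Z$. The last assertion is Theorem \ref{A}.
\end{proof}

\appendix

\section{Miscellanea of Classical Results}

\begin{teo}\label{t:yau}
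\begin{enumerate}
\item \emph{(\cite{Yau78})} On a closed connected K\"ahler manifold $(X,\omega_0)$ of complex dimension $n$, each smooth positive volume form with total mass $\int_X\omega_0^n$ equals $\alpha^n$ for a unique K\"ahler form $\alpha\in[\omega_0]$.
\item \emph{(\cite{HK,Yau77})} A K\"ahler manifold diffeomorphic to $\CP^n$ is biholomorphic to $\CP^n$.
\end{enumerate}
\end{teo}

\begin{teo}\label{t:lin}
Let $\omega$ be the fundamental form of a Hermitian vector space of complex dimension $n\geq2$.
\begin{enumerate}
\item \emph{(\cite{Mic})} Taking the $(n-1)$-th power is a diffeomorphism from the positive $(1,1)$-forms onto the positive $(n-1,n-1)$-forms.
\item \emph{(\cite[Section 1.2]{Huy})} The product with $\omega^{n-2}$ is an isomorphism $\Lambda^2\to\Lambda^{2n-2}$, which takes $\Lambda^{1,1}$ onto $\Lambda^{n-1,n-1}$.
\item \emph{(\cite[Section 1.2]{Huy})} If $b$ is primitive of type $(1,1)$ and $c$ has type $(2,0)+(0,2)$, then
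\[
*\omega=\frac{\omega^{n-1}}{(n-1)!},\qquad *b=-\frac{b\wedge\omega^{n-2}}{(n-2)!},\qquad *c=\frac{c\wedge\omega^{n-2}}{(n-2)!}.
\]
\end{enumerate}
\end{teo}

\begin{teo}\label{t:gmt}
\begin{enumerate}
\item \emph{(\cite{Fed,Allard})} The systole of a metric on $M$ is realized by an integral cycle. Let $g_j\to g$ smoothly, and let $T_j$ realize $\sys(g_j)$. Then a subsequence converges, together with its mass measures, to a cycle realizing $\sys(g)$. If the limit is a smooth embedded submanifold of multiplicity one, the convergence is smooth and graphical.
\item \emph{(\cite{King})} In a complex manifold, a closed integral current with positively oriented complex tangent planes is a positive holomorphic chain.
\item \emph{(\cite{Simons})} The second variation of area of a closed complex submanifold of a K\"ahler manifold is non-negative. Its kernel consists of the holomorphic sections of the normal bundle.
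\end{enumerate}
\end{teo}

\begin{teo}[{\cite{Hor}, \cite[Chapter VI]{GS}}]\label{t:fio}
Let $X$ and $P$ be closed manifolds, and let $I\subset X\times P$ be a closed submanifold. Suppose that the projections of $N^*I\setminus0$ are diffeomorphisms onto $T^*X\setminus0$ and $T^*P\setminus0$. Then an operator $\mathcal D'(P)\to\mathcal D'(X)$ whose kernel is a smooth positive density on $I$ is an elliptic Fourier integral operator associated with a canonical graph. In particular it has a parametrix, so a distribution with smooth image is smooth.
\end{teo}

\end{document}
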